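\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\tilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\Diameter}{\textnormal{\textsc{Diameter}}}

\title{Diameter of Segment Intersection Graphs by Table Lookup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Chang, Gao, Kisfaludi-Bak, Le, and Zheng (ICALP 2026) showed that the complexity of computing the diameter of a segment intersection graph depends on the number of slopes, on degeneracy, and on the diameter itself. We give a short, self-contained proof of all four parts of their theorem.
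\begin{enumerate}
\item Both algorithms become breadth-first search from a batch of $k$ sources, with a table that remembers the set unions already performed. Planarity keeps the table size polynomial in $k$. We need no stabbing paths, random sampling, low-diameter decompositions, or colored range searching.
\item The algorithms are deterministic, and the time for non-degenerate axis-aligned segments drops from $\OO(n^{2-1/32})$ to $\OO(n^{2-1/25})$.
\item Both lower bounds come from explicit drawings: chords of a hyperbola, and zigzags crossed by vertical segments.
\end{enumerate}
\end{abstract}

\section{Introduction}

The diameter of a graph can be found by running breadth-first search (BFS) from each of its $n$ vertices. For intersection graphs of simple objects in the plane, one search often takes $\OO(n)$ time,\footnote{We write $\OO(f)$ for $f\cdot\log^{O(1)}n$.} even when the graph is dense. The question is then whether the total can be made \emph{truly subquadratic}, that is, $O(n^{2-\eps})$ for a constant $\eps>0$.

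Bringmann et al.~\cite{BKKNP} gave conditional negative answers for several kinds of objects, including axis-aligned segments that may overlap. Most positive answers rest on VC-dimension. Ducoffe, Habib, and Viennot~\cite{DHV} order the vertices along a \emph{stabbing path}, so that each ball consists of few intervals, and grow the balls in this form. Duraj, Konieczny, and Pot\k{e}pa~\cite{DKP} brought the method to unit squares. Chan et al.~\cite{CCGKLZ25} developed it into a general randomized framework, adding low-diameter decompositions to handle large diameters and colored range searching to avoid listing edges.

In a later paper, Chan et al.~\cite{CCGKLZ26} proved a four-part theorem on line segments. Their two algorithms combine new VC-dimension bounds with the framework, one of them through an extension of its data structures. Their two lower bounds use, respectively, a construction controlled by angle estimates and a modification of a construction from~\cite{BKKNP}. We know of no other proof of this theorem. Zhang~\cite{Zhang} recently gave a self-contained account of the interval method for unit cubes and constant diameter; it also uses sampling and colored range searching.

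\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\textbf{Segments}&\textbf{Diameter}&\textbf{Chan et al.~\cite{CCGKLZ26}}&\textbf{This paper}\\\hline
axis-aligned, non-degenerate&any&$\OO(n^{2-1/32})$&$\OO(n^{2-1/25})$ (Thm.~\ref{thm:axis})\\
$h$ slopes&constant $\Delta$&$n^{2-1/O(h^{\Delta+1})}$&$n^{2-1/O(h^{\Delta-1})}$ (Thm.~\ref{thm:slopes})\\\hline
general&$2$&hard (combK4)&same (Thm.~\ref{thm:two})\\
3 slopes, non-degenerate&$\Omega(\log n)$&hard (OV)&same (Thm.~\ref{thm:three})\\\hline
\end{tabular}
\caption{The four results on segments. The earlier algorithms are randomized; ours are deterministic.}
\label{tab:results}
\end{table}

\subsection{Our Contributions}

We prove Theorem~1.1 of~\cite{CCGKLZ26} with slightly better running times; see Table~\ref{tab:results}. The separate theorems of that paper on squares, disks, triangles, and strings are not treated here. The problem \Diameter-$\Delta$ is to decide whether the diameter is at most $\Delta$.

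\begin{theorem}\label{thm:main}
The following hold for intersection graphs of $n$ line segments in the plane.
\begin{enumerate}
\item \textnormal{\underline{Deterministic algorithms:}}
\begin{itemize}
\item For non-degenerate axis-aligned segments, $\OO(n^{2-1/25})$ time suffices to compute the diameter, and indeed all eccentricities.
\item For constants $h,\Delta\ge1$ and possibly degenerate segments with $h$ slopes, $n^{2-1/O(h^{\Delta-1})}$ time suffices for \Diameter-$\Delta$.
\end{itemize}
\item \textnormal{\underline{Lower bounds:}} for every constant $\eps\in(0,1)$,
\begin{itemize}
\item the combinatorial $4$-clique hypothesis rules out combinatorial $O(n^{2-\eps})$-time algorithms for \Diameter-$2$ on general segments;
\item the OV hypothesis rules out $O(n^{2-\eps})$-time algorithms for \Diameter-$\Omega(\log n)$ on non-degenerate segments with three slopes.
\end{itemize}
\end{enumerate}
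\end{theorem}

Both algorithms search from $k$ sources at once and label each segment with the set of sources that have reached it. Taking the union of two labels costs $O(k)$ time, so by itself this saves nothing. However, bounded VC-dimension means that only $O(k^4)$ labels exist. If $k$ is a small power of $n$, we can compute each distinct union once and look it up afterwards, so $k$ sources cost about as much as one.

The point that needs care is that the \emph{partial} unions must also be few. We arrange the computation so that they are labels too, namely labels of auxiliary segments. One counting lemma (Lemma~\ref{lem:count}) then serves all our purposes, with or without overlaps. The only data structures are balanced trees and dictionaries, apart from a standard single-source BFS.

Several ingredients are borrowed. Lemma~\ref{lem:count} merges the three color-alignment arguments of~\cite[Section~3]{CCGKLZ26}, which build on the $K_5$ arguments of~\cite{CEV,CGL}. Classifying paths by their sequence of slopes is also from~\cite{CCGKLZ26}. Table lookup is the Four Russians method~\cite{ADKF}, and simultaneous BFS from nearby sources appears in~\cite{Chan12,AIY}; there the batches have logarithmic or machine-word size. Distance patterns (Lemma~\ref{lem:small}) come from~\cite{LP,LW}, and~\cite{CCGKLZ25} likewise applies them to small clusters. What we add is that table lookup, with suitably chosen partial unions, replaces the interval machinery.

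Our \Diameter-$2$ reduction keeps the encoding of edges and non-edges from~\cite{BKKNP,CCGKLZ26} and the five dummy segments of~\cite{CCGKLZ26}. The simplification is in the drawing, which needs no estimates. The three-slope reduction is a direct construction. It borrows one path per vector from~\cite{BKKNP} and the tilting of alternate segments from~\cite{CCGKLZ26}.

\section{Preliminaries}

\paragraph{Graphs and segments.}
The input is a set $V$ of $n$ closed segments of positive length, and the model is the real RAM. We write $\dist$ for distance in the intersection graph $G$, and put $N^r[v]=\{u:\dist(u,v)\le r\}$ and $\ecc(v)=\max_u\dist(u,v)$. The input is \emph{non-degenerate} if parallel input segments are disjoint. This is all that Section~\ref{sec:axis} assumes; the hard instances of Section~\ref{sec:three} also avoid touchings and triple points. For non-degenerate axis-aligned segments, BFS from one source takes $\OO(n)$ deterministic time~\cite{IA}.

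\paragraph{VC-dimension and planarity.}
A family $\mathcal F$ \emph{shatters} a set $A$ if every subset of $A$ has the form $F\cap A$ with $F\in\mathcal F$. We use two classical facts.

\begin{lemma}[Sauer~\cite{Sauer}, Shelah~\cite{Shelah}]\label{lem:sauer}
A family of subsets of a $k$-element set that shatters no five elements has $O(k^4)$ members.
\end{lemma}

\begin{lemma}[van Kampen--Flores; see {\cite[Section~5.1]{Mat}}]\label{lem:k5}
For every continuous map from $K_5$ to the plane, the images of some two vertex-disjoint edges intersect.
\end{lemma}

\paragraph{Fine-grained complexity hypotheses.}
We use the same two hypotheses as~\cite{CCGKLZ26}.

\begin{definition}[combK4]
Combinatorial algorithms need $m^{4-o(1)}$ time to find a $4$-clique in an $m$-vertex graph, or to report that there is none.
\end{definition}

\begin{definition}[OV]
For $d=\omega(\log m)$ and $m$-element sets $U,W\subseteq\{0,1\}^d$, it takes $m^{2-o(1)}$ time to decide whether some $u\in U$ and $w\in W$ are orthogonal.
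\end{definition}

As usual, combK4 is asserted already for the decision problem. Several other hypotheses have recently been refuted (see~\cite{Fischer}), so we state Theorems~\ref{thm:two} and~\ref{thm:three} as reductions, which hold unconditionally.

\section{Ranked Segments and Table Lookup}

\subsection{Counting Reachable Sets}

A \emph{ranked family} is a possibly infinite collection of segments with integer ranks, in which segments of equal rank are parallel. Overlaps and repeated segments are allowed. A \emph{chain} is a sequence of at least two members with strictly increasing ranks, in which consecutive members intersect. We write $a\prec b$ if there is a chain from $a$ to $b$.

\begin{lemma}\label{lem:count}
Let $Q$ consist of $k$ members of a ranked family. As $b$ ranges over the family, the set $\{a\in Q:a\prec b\}$ takes $O(k^4)$ values.
\end{lemma}

\begin{proof}
Order the points of the plane lexicographically, and call the smaller endpoint of a segment its \emph{anchor}. To draw a chain, choose a \emph{joint} in the intersection of each two consecutive members, and connect the first anchor, the joints, and the last anchor in order. This gives a polygonal curve with one \emph{link}, possibly a single point, inside each member. The larger end of every link is a joint.

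By Lemma~\ref{lem:sauer}, it suffices to show that no $a_1,\dots,a_5$ are shattered. Otherwise, for each $i<j$ there is a member $b_{ij}$ reached from $a_i$ and $a_j$ and from none of the other three. Map vertex $i$ of $K_5$ to the anchor of $a_i$, and map edge $ij$ along the drawings of chains from $a_i$ and $a_j$ to $b_{ij}$. Lemma~\ref{lem:k5} yields two chains with intersecting links, one from $a$ to $b$ and one from $a'$ to $b'$, such that $a\not\prec b'$ and $a'\not\prec b$.

We claim that some member $s$ of the first chain meets some member $s'$ of the second chain of different rank. If the members containing the two links differ in rank, we are done. If not, they are collinear, so one link contains the larger end of the other. That point is a joint, so it lies on two consecutive members of its chain, and one of them has a different rank.

By symmetry, assume that $s$ has the smaller rank. Follow the first chain from $a$ to $s$, and then the second from $s'$ to $b'$. This shows $a\prec b'$, a contradiction.
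\end{proof}

\subsection{Computing Unions}

\begin{lemma}\label{lem:table}
Suppose that at most $M$ distinct subsets of a $k$-element set occur in a computation. The subsets can be given integer names so that $m$ binary unions take $\OO(m+kM^2)$ time in total. Finding the name of an explicitly given subset takes $O(k)$ time.
\end{lemma}

\begin{proof}
Keep the bit vectors of the sets seen so far, with their names, in a trie. Keep the results of earlier unions in a dictionary indexed by pairs of names. At most $M^2$ lookups fail, and each failure costs $O(k)$ further time.
\end{proof}

\begin{lemma}\label{lem:range}
An array of at most $m$ sets, initially all empty, undergoes at most $m$ operations. Each operation overwrites an entry or queries the union of an interval of entries. The queries can be answered with $O(m\log m)$ binary unions and $O(m\log m)$ further time, so that every operand and every result is the union of a subinterval of the interval being queried.
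\end{lemma}

\begin{proof}
Build a balanced binary tree on the array, where each node stores the union of its leaves. A write only marks the ancestors of its leaf as stale. A query splits its interval into $O(\log m)$ subtrees, recursively recomputes their stale nodes, and combines the subtrees from left to right. Each recomputation removes a mark, and $O(m\log m)$ marks are placed.
\end{proof}

\section{Diameter Algorithm for Axis-aligned Segments}\label{sec:axis}

\begin{theorem}\label{thm:axis}
All eccentricities in the intersection graph of $n$ non-degenerate axis-aligned segments can be computed deterministically in $\OO(n^{2-1/25})$ time.
\end{theorem}

We may assume that $n$ is large and that the bipartite graph $G$ is connected. Set $\rho=\lceil n^{2/25}\rceil$ and $k=\lceil n^{3/25}\rceil$. If a ball of radius $4\rho$ has more than $k$ vertices, it supplies a large batch of nearby sources. Otherwise it contains a small separator. Both cases use the following ranked family.

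For a subsegment $q$ of an input segment, let $N(q)$ be the set of input segments that are perpendicular to $q$ and meet it. Call $q$ a \emph{piece} if $N(q)\ne\emptyset$; in particular, input segments are pieces. The family has a copy $(q,j)$ of rank $j$ for each horizontal piece $q$ and even integer $j$, and for each vertical piece $q$ and odd integer $j$.

\begin{observation}\label{obs:rank}
For copies $(a,i)$ and $(q,j)$ with $a\in V$, we have $(a,i)\prec(q,j)$ if and only if $\dist(a,N(q))<j-i$.
\end{observation}

\begin{proof}
A shortest path from $a$ to $N(q)$ alternates in direction, so its segments have copies of ranks $i,i+1,\dots$. If its length is less than $j-i$, appending $(q,j)$ gives a chain.

Conversely, take a chain. Let its penultimate member have rank $j'<j$ and be part of the input segment $s$. Then $s$ meets $q$ and $\dist(a,s)\le j'-i$. If $s\in N(q)$, we are done. Otherwise $s$ is parallel to $q$, so $j'\le j-2$, and $s\supseteq q$ by non-degeneracy. Hence $\dist(a,N(q))\le\dist(a,s)+1<j-i$.
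\end{proof}

\subsection{Batches of Nearby Sources}

\begin{lemma}\label{lem:batch}
Given $c\in V$ and a set $Q\subseteq N^{8\rho}[c]$ of at most $k$ parallel segments, we can compute the eccentricities of all vertices of $Q$ in $\OO(\rho n+k^9)$ time.
\end{lemma}

\begin{proof}
By symmetry, assume that $Q$ is horizontal. For $t\ge0$, a vertex $v$, and a piece $q$, let
\[
X_t(v)=Q\cap N^t[v],\qquad Y_t(q)=\bigcup_{s\in N(q)}X_t(s)=\{a\in Q:\dist(a,N(q))\le t\}.
\]
Choose $j\in\{t,t+1\}$ so that the copy $(q,j)$ exists. For $a\in Q$, the numbers $\dist(a,N(q))$ and $j$ have opposite parities, so Observation~\ref{obs:rank} gives $Y_t(q)=\{a\in Q:(a,0)\prec(q,j)\}$. By Lemma~\ref{lem:count}, there are $O(k^4)$ distinct sets $Y_t(q)$ over all $t$ and $q$. They include every $X_t(v)$, because $N(q)=\{v\}$ for a short piece $q$ of a neighbor of $v$.

Run BFS from $c$, and call $v$ \emph{active} in round $t$ if $|t-\dist(c,v)|\le8\rho+1$. For inactive $v$, the set $X_t(v)$ is $\emptyset$ or $Q$, according to the sign of $t-\dist(c,v)$. Round $0$ is trivial. In rounds $t=1,2,\dots$ we compute, for each active $v$,
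\[
X_t(v)=X_{t-1}(v)\cup Y_{t-1}(v).
\]

We describe this for horizontal $v$; the vertical case is symmetric. Make an array with one entry for each vertical $s$ with $|t-\dist(c,s)|\le8\rho+2$, sorted by $x$-coordinate. These segments include all neighbors of active horizontal segments. Sweep a horizontal line upward. The entry of $s$ holds $X_{t-1}(s)$ while the line meets $s$, and $\emptyset$ otherwise. When the line contains an active $v$, one query of Lemma~\ref{lem:range} returns $Y_{t-1}(v)$. A subinterval of this query corresponds to neighbors that are consecutive along $v$, so its union is empty or equals $Y_{t-1}(q)$ for a piece $q\subseteq v$.

Thus only $M=O(k^4)$ sets ever occur. Each segment takes part in $O(\rho)$ rounds, so by Lemma~\ref{lem:table} all rounds together take $\OO(\rho n+k^9)$ time.

Finally, for $a\in Q$, any $v\ne a$ is active in round $\dist(a,v)-1$. Hence $\ecc(a)-1$ is the last round $t$ in which $a\notin X_t(v)$ for some active $v$. We record for each name the last round in which an active vertex receives it, and read off the eccentricities in $O(kM)$ time.
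\end{proof}

\subsection{Small Balls}

\begin{lemma}\label{lem:small}
If $|N^{4\rho}[c]|\le k$, we can compute the eccentricities of all vertices of $N^\rho[c]$ in $\OO(nk/\rho+k^6)$ time.
\end{lemma}

\begin{proof}
Assume that $c$ is horizontal. For some $r$ with $\rho<r\le2\rho$, the layer $L=\{x:\dist(c,x)=r\}$ has at most $k/\rho$ vertices. Run BFS from each of them. Call $v$ \emph{outer} if $\dist(c,v)>r$, and define its \emph{pattern} by $p_v(x)=\dist(c,v)-\dist(x,v)$ for $x\in L$.

Let $a\in N^\rho[c]$. As $k<n$, some vertex lies outside $N^{4\rho}[c]$. Thus $\ecc(a)>3\rho$, and the vertices farthest from $a$ are outer. Every path from $a$ to an outer vertex $v$ meets $L$, so
\begin{equation}\label{eq:pattern}
\dist(a,v)=\dist(c,v)+\min_{x\in L}\bigl(\dist(a,x)-p_v(x)\bigr).
\end{equation}
It is therefore enough to keep, for each pattern, one outer vertex farthest from $c$. Sorting finds these vertices in $\OO(n|L|)$ time.

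The entries of a pattern lie in $I=\{-r,-r+2,\dots,r\}$. For $x\in L$, $i\in I$, and outer $v$, we have $\dist(x,N(v))=\dist(x,v)-1$, so Observation~\ref{obs:rank} gives
\[
(x,i)\prec(v,\dist(c,v))\iff i\le p_v(x).
\]
Since $|L\times I|=O(k)$, Lemma~\ref{lem:count} shows that there are $O(k^4)$ patterns. Evaluating~\eqref{eq:pattern} for all $a$ and all kept $v$ takes $O(k^6)$ time.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:axis}]
While some vertex $c$ has unknown eccentricity, make it a \emph{center} and run BFS from it. If $|N^{4\rho}[c]|\le k$, apply Lemma~\ref{lem:small}. Otherwise call $c$ \emph{large}. In that case, split the vertices of $N^{8\rho}[c]$ with unknown eccentricity into batches of $k$ parallel segments and at most two smaller such batches, and apply Lemma~\ref{lem:batch} to each.

Any two centers are at distance more than $\rho$. Their balls of radius $\lfloor\rho/2\rfloor$ are disjoint and have at least $\rho/2$ vertices each, so there are $O(n/\rho)$ centers. Any two large centers are at distance more than $8\rho$. Their balls of radius $4\rho$ are disjoint, so there are at most $n/k$ large centers, and hence $O(n/k)$ batches. The total time is
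\[
\OO\Bigl(\frac n\rho\Bigl(\frac{nk}\rho+k^6\Bigr)+\frac nk\bigl(\rho n+k^9\bigr)\Bigr)=\OO(n^{2-1/25}).\qedhere
\]
\end{proof}

\section{Constant-Diameter Algorithm for Segments with Few Slopes}

\begin{theorem}\label{thm:slopes}
For constants $h,\Delta\ge1$, \Diameter-$\Delta$ on $n$ possibly degenerate segments with $h$ slopes can be solved deterministically in $\OO(n^{2-1/(8h^{\Delta-1}+9)})$ time.
\end{theorem}

Hidden constants in this section depend on $h$ and $\Delta$. Fix a batch $Q$ of at most $k$ parallel input segments and a sequence $\sigma=(\sigma_1,\dots,\sigma_{\Delta-1})$ of input slopes. Let $L_t$ be the set of input segments of slope $\sigma_t$.

For $0\le t<\Delta$ and any $q\subseteq\mathbb R^2$, let $Z_t(q)$ be the set of all $a\in Q$ for which there is a sequence
\[
a,\ s_1,\ \dots,\ s_m,\ q\qquad(m\ge0,\quad s_i\in L_{t_i},\quad 1\le t_1<\dots<t_m\le t)
\]
in which consecutive terms intersect. Call any segment with one of the $h$ slopes \emph{admissible}, and call $Z_t(q)$ a \emph{label} if $q$ is admissible. Let $\Gamma_t(q)$ be the union of $q$ and the segments of $L_t$ that meet $q$.

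\begin{observation}\label{obs:labels}
These sets have the following properties.
\begin{enumerate}
\item[(a)] For $a\in Q$ and $v\in V$, we have $\dist(a,v)\le\Delta$ if and only if $a\in Z_{\Delta-1}(v)$ for some $\sigma$.
\item[(b)] $Z_t(q)$ depends only on which input segments meet $q$, and $Z_t(q\cup q')=Z_t(q)\cup Z_t(q')$.
\item[(c)] $Z_t(q)=Z_{t-1}(\Gamma_t(q))$ for $t\ge1$.
\item[(d)] There are $O(k^4)$ labels over all $\sigma$ and $t$.
\end{enumerate}
\end{observation}

\begin{proof}
For (a), let $\sigma$ begin with the slopes of the interior vertices of a shortest path; the converse holds as $m\le\Delta-1$. Part (b) is immediate. Part (c) follows by distinguishing whether the sequence uses the index $t$. For (d), give rank $0$ to $Q$, rank $i$ to a copy of $L_i$ for $1\le i\le t$, and rank $t+1$ to all segments $q$ of one fixed slope. Then $Z_t(q)=\{a\in Q:a\prec q\}$. Apply Lemma~\ref{lem:count} for each of the $O(1)$ choices of $\sigma$, $t$, and the slope.
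\end{proof}

With three or more slopes, uniting the labels of the segments of $L_t$ that cross $q$ need not give a label, since other slopes also reach $q$. We therefore store the labels of the \emph{gaps} between those segments. The next lemma shows that these labels rarely change during a sweep.

\begin{lemma}\label{lem:slide}
Suppose that $L_t$ is vertical. Let $R$ be a closed axis-aligned rectangle that contains no endpoint of an input segment and whose left and right sides lie on segments of $L_t$. Then its top side $e$ and bottom side $e'$ satisfy $Z_t(e)=Z_t(e')$.
\end{lemma}

\begin{proof}
Let $W$ be the union of the segments of $L_t$ that meet $R$. Each of them meets both $e$ and $e'$, so $\Gamma_t(e)=e\cup W$ and $\Gamma_t(e')=e'\cup W$. An input segment that meets one side of $R$ also meets another, because it does not end in $R$. Hence $e\cup W$ and $e'\cup W$ meet the same input segments. Now apply Observation~\ref{obs:labels}(b) and~(c).
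\end{proof}

\begin{lemma}\label{lem:sweep}
For each $t<\Delta$, the labels $Z_t(q)$ of any $O(n)$ admissible query segments can be computed with $\OO(n)$ binary unions and $\OO(n+k^4)$ further time. Every set that occurs is a union of at most two labels.
\end{lemma}

\begin{proof}
We use induction on $t$ and treat one query slope at a time.

For $t=0$, choose affine coordinates in which $Q$ and the queries are axis-aligned. A query is given by three coordinates, and its label is determined by how they compare with the endpoint coordinates of $Q$. Binary search identifies one of $O(k^3)$ cases. We evaluate each case in $O(k)$ time when it first occurs.

Now let $t\ge1$. If $q$ is parallel to $L_t$, or is a point on a segment of $L_t$, then $\Gamma_t(q)$ is an admissible segment. We can find it by binary search: on each line, sort the segments of $L_t$ by their smaller ends and store the prefix maxima of their larger ends, and symmetrically. Observation~\ref{obs:labels}(c) and induction thus settle the queries parallel to $L_t$.

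For any other query slope, choose affine coordinates in which $L_t$ is vertical and the queries are horizontal. Let $E$ be the set of endpoints of all input and query segments. Sweep upward over the horizontal lines through $E$. Cut each line at its points in $E$ and at its intersections with $L_t$, and call the resulting bounded closed intervals \emph{rungs}. Every query is a union of consecutive rungs.

Consider two consecutive lines, a rung on either of them, and the closed rectangle that this rung spans between the lines. Suppose that the rectangle avoids $E$. Then both ends of the rung lie on segments of $L_t$, and every segment of $L_t$ meeting the rectangle crosses it completely. So the opposite side is also a rung, and it has the same label by Lemma~\ref{lem:slide}. We regard the two as one rung that persists.

Each point of $E$ lies in at most eight of the rectangles, and the rungs of the lowest line have their ends in $E$. Hence only $O(n)$ rungs appear or disappear in the entire sweep. We list them in $\OO(n)$ time, by keeping the current cut points in a search tree and locating the points of $E$ on the two lines before and after each step.

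When a rung $e$ appears, $\Gamma_t(e)$ is the union of $e$ and at most two vertical segments $\Gamma_t(p)$, where $p$ is an end of $e$. By induction we compute $Z_{t-1}$ for all these $O(n)$ segments together. At most two unions per rung then give $Z_t(e)$.

Finally, repeat the sweep with an array indexed by the $x$-coordinates of $E$. An entry holds the label of the current rung whose left end is there, or $\emptyset$ if there is none. Answer the queries by Lemma~\ref{lem:range}. Consecutive rungs form a horizontal segment, so by Observation~\ref{obs:labels}(b) every set computed in this step is a label or is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slopes}]
Let $H=h^{\Delta-1}$ and $k=\lceil n^{1/(8H+9)}\rceil$. Split $V$ into $O(n/k)$ batches of at most $k$ parallel segments. For each batch $Q$, use Lemma~\ref{lem:sweep} to compute $Z_{\Delta-1}(v)$ for all $v\in V$ and all $H$ sequences $\sigma$. By Observation~\ref{obs:labels}(a), the diameter is at most $\Delta$ if and only if, for all $Q$ and $v$, the union of these $H$ labels is $Q$.

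Every set that occurs for a batch is a union of at most $H+1$ labels. So Lemma~\ref{lem:table} applies with $M=O(k^{4H+4})$, and a batch takes $\OO(n+k^{8H+9})=\OO(n)$ time. The total is $\OO(n^2/k)$.
\end{proof}

\section{Diameter-2 Lower Bound for General Segments}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.55,font=\small]
\draw[gray,dashed] (1,-3.6)--(1,3.6) (-1,-3.6)--(-1,3.6) (-3.6,1)--(3.6,1) (-3.6,-1)--(3.6,-1) (-3.6,3.6)--(3.6,-3.6);
\draw[dotted,domain=0.28:3.6,samples=60] plot (\x,{1/\x});
\draw[dotted,domain=0.28:3.6,samples=60] plot ({-\x},{-1/\x});
\draw[thick,blue] (2,0.5)--(0.333,3) (-3,-0.333)--(-0.5,-2);
\draw[thick,red] (2,0.5)--(-0.5,-2);
\node[below right] at (2,0.5) {$A_2$};
\node[left] at (0.333,3) {$B_3$};
\node[above] at (-3,-0.333) {$C_3$};
\node[right] at (-0.5,-2.2) {$D_2$};
\end{tikzpicture}
\hspace{15mm}
\begin{tikzpicture}[scale=0.21,font=\small]
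\foreach \x in {6,10,12,14,16,18} {\draw[gray] (\x,-3.5)--(\x,15.3);}
\draw[thick,red] (8,-3.5)--(8,15.3);
\draw[thick,blue] (-1,10)--(3,14)--(9,8)--(11,10)--(15,6)--(19,10);
\draw[thick,blue] (-1,-2)--(3,2)--(7,-2)--(13,4)--(15,2)--(19,6);
\node[left] at (-1,10) {$S$};
\node[left] at (-1,-2) {$T$};
\end{tikzpicture}
\caption{Left: two chords, a bridge, and the five dashed guards. Right: the zigzags of $S=\{2\}$ and $T=\{3\}$. The red vertical $x=8$ meets $S_1$ and $T_2$, which saves one step.}
\label{fig:lower}
\end{figure}

\begin{theorem}\label{thm:two}
From an $m$-vertex graph $F$ we can construct, in $O(m^2)$ time, $O(m^2)$ segments whose intersection graph has diameter at most $2$ if and only if $F$ has no $4$-clique.
\end{theorem}

\begin{proof}
Name the vertices $2,\dots,m+1$. Represent vertex $i$ by four points on the hyperbola $xy=1$:
\[
A_i=(i,1/i),\qquad B_i=(1/i,i),\qquad C_i=-A_i,\qquad D_i=-B_i.
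\]
Draw the following segments (Figure~\ref{fig:lower}, left).
\begin{itemize}
\item For each ordered pair $(i,j)$ of adjacent vertices, the \emph{chords} $A_iB_j$ and $C_iD_j$.
\item For each other ordered pair, including $i=j$, the \emph{bridges} $A_iC_j$, $A_iD_j$, $B_iC_j$, and $B_iD_j$.
\item Five \emph{guards} $g_A,g_B,g_C,g_D,g_0$, which are the lines $x=1$, $y=1$, $x=-1$, $y=-1$, and $x+y=0$, clipped to $[-m-2,m+2]^2$.
\end{itemize}

The region $K=\{(x,y):x>0,\ xy\ge1\}$ is strictly convex. So a chord $A_iB_j$ lies in $K$ and meets the hyperbola only at its ends. Along a bridge, starting from its end in $K$, both coordinates strictly decrease, so the bridge meets $K$ only at that end. The symmetric statements hold for $-K$. Hence a bridge meets a chord exactly when they share an endpoint.

The guard $g_A$ separates the points $A_i$ from all the other points, so it meets exactly those chords and bridges that end at some $A_i$. The same holds for $g_B$, $g_C$, and $g_D$. The guard $g_0$ meets every bridge and every guard, but no chord.

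Two chords $A_aB_b$ and $C_cD_d$ are disjoint, and no chord or guard meets both. Their distance therefore exceeds $2$ exactly when no bridge joins their ends. This means that $ac,ad,bc,bd$ are edges, that is, $a,b,c,d$ form a $4$-clique.

All other pairs are within distance $2$. Bridges and guards all meet $g_0$. A chord $A_aB_b$ meets $g_A$ and $g_B$, and every segment other than the chords $C_cD_d$ meets one of these two guards. The case of a chord $C_cD_d$ is symmetric.
\end{proof}

A combinatorial $O(n^{2-\eps})$-time algorithm for \Diameter-$2$ would thus detect $4$-cliques in $O(m^{4-2\eps})$ time. This proves the first lower bound of Theorem~\ref{thm:main}.

\section{Diameter Lower Bound for Three Slopes}\label{sec:three}

\begin{theorem}\label{thm:three}
From $m$-element sets $U,W\subseteq\{0,1\}^d$ with $d\ge1$ and an integer $\Delta\ge3d+2$, we can construct, in $O(m\Delta)$ time, $O(m\Delta)$ non-degenerate segments with three slopes whose intersection graph has diameter at most $\Delta$ if and only if $U\times W$ has no orthogonal pair.
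\end{theorem}

\begin{proof}
Put $\lambda=\Delta-1$. We begin with the standard translation of orthogonality into set containment (cf.~\cite{BCH}). Let a bar denote bitwise complement. Read the vectors $(u,\bar u,0^d)$ for $u\in U$ and $(\bar w,1^d,w)$ for $w\in W$, padded with zeros, as a family $\mathcal F$ of subsets of $\{2,\dots,\lambda\}$. Sets of the first kind have size $d$, and sets of the second kind have size $2d$. The set of $u$ is contained in the set of $w$ exactly when $u$ and $w$ are orthogonal. So there is no orthogonal pair if and only if $S\not\subseteq T$ for all distinct $S,T\in\mathcal F$.

For each $S\in\mathcal F$, draw a zigzag of segments $S_0,\dots,S_\lambda$ with slopes alternating between $1$ and $-1$ (Figure~\ref{fig:lower}, right). Its $i$th corner, for $0\le i\le\lambda+1$, has $x$-coordinate $4i+1$ if $i\in S$ and $4i-1$ otherwise; the segment $S_j$ joins corners $j$ and $j+1$. Extend each segment at both ends by $1/4$ in $x$-coordinate, and place the zigzags in disjoint horizontal strips. Add vertical segments through all strips at $x=6,8,\dots,4\lambda+2$. All intersections are proper crossings of exactly two segments.

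Each zigzag induces a path. The vertical $x=4j+2$ meets it only in $S_j$. The vertical $x=4i$ meets it only in $S_{i-1}$ if $i\in S$, and only in $S_i$ otherwise. No vertical meets $S_0$.

By walking along one zigzag, we see that a vertical is within distance $\lambda+1$ of every segment. For $j\le j'$, the vertical $x=4\max(j,1)+2$ shows that $\dist(S_j,T_{j'})\le\max(j'-j+2,4)$. Hence only pairs $S_0,T_\lambda$ with $S\ne T$ can be at distance more than $\Delta=\lambda+1$. It remains to show that, for such a pair,
\[
\dist(S_0,T_\lambda)\le\lambda+1\iff S\not\subseteq T.
\]

If $i\in S\setminus T$, walk from $S_0$ to $S_{i-1}$, use the vertical $x=4i$ to reach $T_i$, and walk on to $T_\lambda$. This takes $(i-1)+2+(\lambda-i)=\lambda+1$ steps.

For the converse, give the $j$th segment of each zigzag the \emph{position} $4j+2$, and give each vertical its $x$-coordinate. A step within a zigzag changes the position by $4$, and a step to or from a vertical changes it by at most $2$. A path from $S_0$ to $T_\lambda$ gains $4\lambda$ and uses a vertical. If it has at most $\lambda+1$ steps, it must use exactly one vertical and gain $2$ in both steps there. That vertical is some $x=4i$ meeting $S_{i-1}$ and $T_i$, so $i\in S\setminus T$.
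\end{proof}

Take a polylogarithmic $d=\omega(\log m)$ and $\Delta=3d+2$. Then $n=\OO(m)$ and $\Delta=\Omega(\log n)$, and an $O(n^{2-\eps})$-time algorithm for \Diameter-$\Delta$ would refute the OV hypothesis. (If the hypothesis is stated with $d=c\log m$ for a constant $c=c(\eps)$, the same reduction gives $\Delta=\Theta(\log n)$.) This completes the proof of Theorem~\ref{thm:main}.

\end{document}
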